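\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks,pdftitle={A short proof of the natural Chow lemma}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
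\newcommand{\cL}{\mathcal L}
\title{A short proof of the natural Chow lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth proper variety in characteristic zero. Bakhtary
proved, first in dimension at most four and then in general, that $X$
can be made projective by smooth blowups that leave its
quasi-projective core unchanged and are compatible with semilinear
isomorphisms. We give a short proof in every dimension. It constructs
one ideal on $X$, by induction on codimension, and principalizes it
once. The main step is a pigeonhole argument for ideals of bounded
colength. Like the earlier proofs, ours uses Chow's lemma,
principalization, and the finiteness of maximal quasi-projective
opens. Beyond these it needs only basic properties of blowups and
lengths.
\end{abstract}
\maketitle

\section{Introduction}

By Chow's lemma, a proper variety carries an ideal whose blowup is
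projective. On a smooth variety in characteristic zero, principalizing
that ideal leads to a projective variety through blowups with smooth
centers. There are many such ideals, however, and automorphisms may
move them. Does the variety single one out?

\citet[\S3.3]{Rydh} asked to what extent Chow's lemma can be made
functorial. For naturality under isomorphisms, a positive answer was
given by \citet[Theorem~1.1]{BakhtaryA} in dimension at most four,
and by \citet[Theorem~1.2]{BakhtaryB} in all dimensions.
Theorem~\ref{thm:main} below is therefore due to Bakhtary. Our
contribution is a simpler proof.

\subsection{Conventions and the main result}
By a \emph{variety} over a field $k$ we mean a separated integral
$k$-scheme of finite type, with no assumption of geometric
integrality. When a variety is called projective or quasi-projective,
the base is $k$. An \emph{ideal} is a coherent ideal sheaf. It is
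\emph{trivial} on an open if it equals the structure sheaf there. For
a morphism $T\to X$ and an ideal $\cI$ on $X$, the inverse image ideal
is written $\cI\cO_T$. A \emph{semilinear isomorphism} from a
$k$-variety to a $k'$-variety is an isomorphism of schemes covering an
isomorphism between $k$ and $k'$.

We quote three results. The first two hold over any field.

\begin{enumerate}
\item[(A)] \emph{Finiteness.} A normal variety has only finitely many
maximal quasi-projective opens. This is \citet[Theorem~9]{Benoist},
which extends \citet[Theorem~A]{Wlodarczyk1999}.

\item[(B)] \emph{Chow's lemma.} If $W$ is a dense quasi-projective
open of a proper variety $Y$, there is an ideal $\cK$ on $Y$, trivial
on $W$, such that $\Bl_{\cK}Y$ is projective. See
\citet[Part~I, Corollaire~5.7.14]{RG}, or combine
\citet[Theorem~3.5]{Rydh} with \citet[Tag~080L]{Stacks}.

\item[(C)] \emph{Principalization.} In characteristic zero, there is a
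procedure attaching to each nonzero ideal $\cI$ on a smooth variety
$X$ a finite sequence of blowups $X_r\to\cdots\to X_0=X$ such that
$\cI\cO_{X_r}$ is invertible. The centers are smooth and lie over the
zero set of $\cI$, and the procedure commutes with semilinear
isomorphisms of pairs $(X,\cI)$ \citep[Theorem~1.0.1]{Wlodarczyk}.
\end{enumerate}

As in \citet[\S1.1]{BakhtaryA}, we fix the procedure in (C), allow
disconnected centers, and discard divisorial components of centers as
well as empty centers. Blowing these up does not change the variety.

Since varieties are Noetherian, each quasi-projective open lies in a
maximal one. For a normal variety $X$, the intersection $U(X)$ of the
maximal ones is Bakhtary's \emph{quasi-projective core}. By (A), it is
a dense quasi-projective open.

\begin{theorem}\label{thm:main}
To each smooth proper variety $X$, of any dimension, over any field of
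characteristic zero, one can attach a finite sequence of blowups
\[
 X=X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_r,
\]
by a rule involving no choice other than the procedure \textup{(C)},
so that the following hold.
\begin{enumerate}
\item All centers are smooth of codimension at least two, and the
variety $X_r$ is smooth and projective.
\item Each morphism $X_i\to X$ restricts to an isomorphism above $U(X)$.
\item A semilinear isomorphism $X\to X'$ lifts to isomorphisms
$X_i\to X'_i$ of all the stages, which commute with the blowups and
match their centers.
\item For projective $X$ one has $r=0$.
\end{enumerate}
\end{theorem}

The lifts in (3) are determined by their restrictions above $U(X)$.
They are thus unique and compatible with composition.

\subsection{Background and earlier proofs}
Both earlier proofs use (A), (B) and (C). The first
\citep{BakhtaryA} prepares $X$ by repeated principalization, proving
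termination on local surfaces. It then passes to an algebraic closure,
bounds numerical classes along a boundary, and sums base ideals of
linear systems. Projectivity comes from the Nakai--Moishezon
criterion, and Galois descent returns the ideal to the ground field.

The second \citep{BakhtaryB} is the closest to ours, and it also
treats algebraic spaces. It considers ideals whose normalized blowups
are quasi-projective near certain fibers. A bounded set of maximal
such ideals is shown to be finite, because suitable sums of them have
the same property, and their product is used to improve the variety.
Our proof shares this outline, for which the credit belongs to that
paper. The observation that, on the blowup of a sum of ideals, some
summand generates the sum at each point was used earlier by
\citet[\S3]{JiaMeng} to construct equivariant K\"ahler models.

The difference lies in the finiteness step. The ideals of
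\citet[\S\S2--4]{BakhtaryB} live on the stages of a tower over $X$, so
their zero sets can meet a fiber in positive dimension. They are
bounded by means of a canonical relative polarization and Hilbert
polynomials, and are parameterized by Hilbert schemes over coefficient
fields of completed local rings. One then proves that failure to
generate the sum is a closed condition on parameters, and sums over a
dense subset of an irreducible family.

Two observations make all of this unnecessary. First, the standard
calculation that writes a composite of blowups as one blowup
\citep[Part~I, Lemme~5.1.4]{RG} lets us keep every candidate ideal on
$X$ itself. There a single integer, a colength, serves as the bound
(Lemma~\ref{lem:existence}). Second, an infinite set of ideals of
bounded colength has an infinite subset whose sum has the largest
possible colength. In the relevant codimension, that sum is unchanged
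on passing to any smaller infinite subset. The pigeonhole principle
can therefore be applied directly to (A), with no parameter space
(Lemma~\ref{lem:finite}). Section~\ref{sec:models} introduces the
ideals, Section~\ref{sec:colength} proves these two lemmas, and
Section~\ref{sec:selection} deduces the theorem.

\section{Normalized blowups and partial projectivity}\label{sec:models}

Until the proof of Theorem~\ref{thm:main}, $X$ is a normal proper
variety over an arbitrary field, and $U\subset X$ is a dense
quasi-projective open.

\subsection{Models}
A \emph{model} is a normal variety $T$ with a projective birational
morphism to $X$. For a nonzero ideal $\cI$ on $X$, the normalization
$X_{\cI}$ of $\Bl_{\cI}X$ is a model. If $\cI\cO_T$ is invertible on
a nonempty open $\Omega$ of a model $T$, the universal properties of
blowup and normalization give an $X$-morphism $\Omega\to X_{\cI}$.
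We shall also use that, on an integral scheme, every factor of an
invertible product of ideals is invertible.

\begin{lemma}\label{lem:graph}
Let $\Omega$ be an open of a model $T$. If there is an $X$-morphism
from $\Omega$ to an $X$-scheme $P$ that is quasi-projective over $k$,
then $\Omega$ is quasi-projective.
\end{lemma}
\begin{proof}
The graph is an immersion of $\Omega$ into $T\times_XP$. This scheme
is projective over $P$, hence quasi-projective over $k$.
\end{proof}

\subsection{Projectivity in a given codimension}
For a point $x$ of the scheme $X$ write $\codim x=\dim\cO_{X,x}$, and
for an integer $c\ge0$ put
\[
 \Sigma_c=U\cup\{x\in X:\codim x\le c\}.
\]

\begin{definition}\label{def:projective}
An ideal $\cI$ on $X$ is \emph{$c$-projective} if it is trivial on
$U$ and some quasi-projective open of $X_{\cI}$ contains all points
lying over $\Sigma_c$.
\end{definition}

Since $\Sigma_0=U$, the ideal $\cO_X$ is $0$-projective. At the other
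extreme, $\Sigma_n=X$ for $n=\dim X$. If $\cI$ is $n$-projective, then
$X_{\cI}$ is quasi-projective and proper, hence projective.

\begin{lemma}\label{lem:transfer}
Let $\cI$ be a $c$-projective ideal.
\begin{enumerate}
\item Every model $T$ has a quasi-projective open containing all
points over $\Sigma_c$ at which $\cI\cO_T$ is invertible.
\item If $\cI'$ is an ideal trivial on $U$, then $\cI\cI'$ is
$c$-projective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\subset X_{\cI}$ be an open as in
Definition~\ref{def:projective}. Let $\Omega\subset T$ be the open
where $\cI\cO_T$ is invertible, with its $X$-morphism
$g:\Omega\to X_{\cI}$. Then $g^{-1}(W)$ contains the points named in
(1), and it is quasi-projective by Lemma~\ref{lem:graph}. For (2),
apply (1) to $T=X_{\cI\cI'}$, on which $\cI\cO_T$ is invertible
everywhere.
\end{proof}

\section{Ideals of bounded colength}\label{sec:colength}

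For a coherent sheaf $\cF$ on $X$, set
\[
 \ell_c(\cF)=\sum_{\codim x\le c}\length_{\cO_{X,x}}\cF_x
 \ \in\ \{0,1,2,\ldots,\infty\}.
\]
This is additive in short exact sequences, and it is zero exactly when
$\cF$ vanishes at all points of codimension at most $c$. It is finite
if $\cF$ vanishes at all points of codimension less than $c$. Indeed,
only generic points of $\Supp\cF$ can then contribute; these are
finite in number, and the stalks there have finite length.

For an ideal $\cB$ on $X$ and an integer $N\ge0$, let
\[
 G_c(\cB,N)=\{\cI\subset\cB:\ \cI\text{ is a $c$-projective ideal and }
 \ell_c(\cB/\cI)\le N\},
\]
ordered by inclusion. We show that a $(c-1)$-projective ideal gives
rise to a nonempty set of this form, and that such a set has only
finitely many maximal elements.

\subsection{Existence}
Let $\cA$ be an ideal trivial on $U$, and let $\pi:Y=X_{\cA}\to X$ be
its normalized blowup. Normality of $X$ gives $\pi_*\cO_Y=\cO_X$, so
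$\pi_*$ takes ideals on $Y$ to ideals on $X$. For $m\ge1$ define
\[
 \cA^{[m]}=\cA\cdot\pi_*(\cA^m\cO_Y).
\]
This ideal is again trivial on $U$.

\begin{lemma}\label{lem:existence}
If $c\ge1$ and $\cA$ is $(c-1)$-projective, then $G_c(\cA^{[m]},N)$
is nonempty for some $m\ge1$ and $N\ge0$.
\end{lemma}
\begin{proof}
Let $W\subset Y$ be a quasi-projective open containing
$\pi^{-1}(\Sigma_{c-1})$. By (B), there is an ideal $\cK$ on $Y$,
trivial on $W$, with $\Bl_{\cK}Y$ projective. The invertible ideal
$\cL=\cA\cO_Y$ is $\pi$-ample, so
$\pi^*\pi_*(\cK\cL^m)\to\cK\cL^m$ is surjective for some $m\ge1$.
For this $m$, the ideal
\[
 \cI=\cA\cdot\pi_*(\cK\cL^m)\subset\cA^{[m]}
 \qquad\text{satisfies}\qquad
 \cI\cO_Y=\cK\cL^{m+1}.
\]
The ideals $\cI$ and $\cA^{[m]}$ agree outside the closed set
$\pi(Y\setminus W)$, which is disjoint from $\Sigma_{c-1}$. Hence
$\cI$ is trivial on $U$, and $N=\ell_c(\cA^{[m]}/\cI)$ is finite.

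On $X_{\cI}$ the factor $\cA$ of $\cI$ becomes invertible, which gives
an $X$-morphism $X_{\cI}\to Y$. The factor $\cK$ of $\cI\cO_Y$ then
becomes invertible as well, so this morphism lifts to $\Bl_{\cK}Y$.
By Lemma~\ref{lem:graph}, the whole of $X_{\cI}$ is quasi-projective.
Thus $\cI\in G_c(\cA^{[m]},N)$.
\end{proof}

\subsection{Finiteness}

\begin{lemma}\label{lem:finite}
For all $c$, $\cB$ and $N$, the set $G_c(\cB,N)$ has only finitely
many maximal elements.
\end{lemma}
\begin{proof}
Suppose there are infinitely many. For each infinite set $S$ of
maximal elements, put $\cJ_S=\sum_{\cI\in S}\cI$. This ideal is
coherent because $X$ is Noetherian. It lies between any member of $S$
and $\cB$, so it is trivial on $U$ and $\ell_c(\cB/\cJ_S)\le N$.
Choose an infinite $S$ for which $\ell_c(\cB/\cJ_S)$ is largest, and
write $\cJ=\cJ_S$. For every infinite subset $S'\subset S$ we have
$\cJ_{S'}\subset\cJ$, and additivity forces $\ell_c(\cJ/\cJ_{S'})=0$.
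As both ideals are trivial on $U$, it follows that
\begin{equation}\label{eq:stable}
 \cJ_x=\sum_{\cI\in S'}\cI_x
 \qquad\text{for all $x\in\Sigma_c$ and all infinite $S'\subset S$.}
\end{equation}

Let $T=X_{\cJ}$. For each $\cI\in S$, Lemma~\ref{lem:transfer}(1)
provides a maximal quasi-projective open $W_{\cI}\subset T$ containing
all points over $\Sigma_c$ at which $\cI\cO_T$ is invertible. By (A)
there are only finitely many possibilities for $W_{\cI}$. Hence
$W_{\cI}$ is one and the same open $W$ for all $\cI$ in some infinite
subset $S'\subset S$.

Let $t\in T$ lie over $\Sigma_c$. By \eqref{eq:stable}, the nonzero
principal ideal $\cJ\cO_{T,t}$ is the sum of the ideals
$\cI\cO_{T,t}$ with $\cI\in S'$. These cannot all lie in
$\mathfrak m_t\cJ\cO_{T,t}$, where $\mathfrak m_t$ is the maximal
ideal of $\cO_{T,t}$, so one of them equals $\cJ\cO_{T,t}$. For that
$\cI$, the ideal $\cI\cO_T$ is invertible at $t$, and therefore
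$t\in W_{\cI}=W$.

Thus $W$ contains every point over $\Sigma_c$, which shows that
$\cJ\in G_c(\cB,N)$. Each $\cI\in S$ is maximal in this set and is
contained in $\cJ$, so it equals $\cJ$. This is impossible, since $S$
is infinite.
\end{proof}

\section{Selection and principalization}\label{sec:selection}

\begin{proposition}\label{prop:ideal}
There is a rule, involving no choices, that attaches to each normal
proper variety $X$ with a dense quasi-projective open $U$ an ideal
$\cA(X,U)$, trivial on $U$, whose normalized blowup is projective.
Every semilinear isomorphism of pairs $(X,U)\to(X',U')$ carries
$\cA(X,U)$ to $\cA(X',U')$.
\end{proposition}
\begin{proof}
Let $n=\dim X$. We define a $c$-projective ideal $\cA_c$ for
$0\le c\le n$, starting with $\cA_0=\cO_X$. Given $\cA_{c-1}$, let
$(m,N)$ be the lexicographically least pair of integers $m\ge1$,
$N\ge0$ for which
\[
 G=G_c\bigl(\cA_{c-1}^{[m]},N\bigr)
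\]
is nonempty. Such a pair exists by Lemma~\ref{lem:existence}. The set
$G$ has a maximal element because $X$ is Noetherian, and it has only
finitely many by Lemma~\ref{lem:finite}. Put
\[
 \cA_c=\prod_{\cI\text{ maximal in }G}\cI.
\]
This ideal is $c$-projective by Lemma~\ref{lem:transfer}(2). Finally
set $\cA(X,U)=\cA_n$. Being $n$-projective, it is trivial on $U$ and
has projective normalized blowup.

A semilinear isomorphism of pairs identifies the ideals on $X$ with
those on $X'$, respecting inclusions and products, and it lifts to
their normalized blowups. It preserves codimensions, lengths,
quasi-projectivity of opens, and the operations
$\cA\mapsto\cA^{[m]}$. By induction on $c$, it therefore matches the
pairs $(m,N)$, the sets $G$ and the ideals $\cA_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rule is to apply the procedure (C) to $\cA=\cA(X,U(X))$.

The centers are smooth and lie over the zero set of $\cA$, which
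misses the dense open $U(X)$. This proves (2). It also shows that
every $X_i$ is a smooth model of $X$ and, since divisorial components
have been discarded, that the centers have codimension at least two.
As $\cA\cO_{X_r}$ is invertible, there is an $X$-morphism from $X_r$
to the projective variety $X_{\cA}$. By Lemma~\ref{lem:graph}, the
proper variety $X_r$ is quasi-projective, hence projective. This
proves (1).

A semilinear isomorphism $X\to X'$ matches the maximal
quasi-projective opens, so it carries $U(X)$ onto $U(X')$. It then
matches the two ideals by Proposition~\ref{prop:ideal}, and the two
sequences by (C). This proves (3). If $X$ is projective, then
$U(X)=X$, so $\cA=\cO_X$ and there are no centers. This proves (4).
\end{proof}

\begin{remark}
Smoothness and characteristic zero enter only through the single use
of (C). Over any field, Proposition~\ref{prop:ideal} gives a normal
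proper variety a natural projective model by one normalized blowup;
compare the tower in \citet[Theorem~1.1]{BakhtaryB}. We have not
treated the algebraic spaces and nonproper varieties covered there.
Like the earlier rules, ours is not an algorithm, and we do not claim
that it commutes with field extensions or smooth morphisms.
\end{remark}

\begin{thebibliography}{9}

\bibitem[Bakhtary(2026a)]{BakhtaryA}
P.~Bakhtary, \emph{A natural Chow lemma for smooth threefolds and
fourfolds}, preprint, arXiv:2610.05427, 2026.

\bibitem[Bakhtary(2026b)]{BakhtaryB}
P.~Bakhtary, \emph{Canonical projectivization of algebraic varieties},
preprint, arXiv:2611.04314, 2026.

\bibitem[Benoist(2013)]{Benoist}
O.~Benoist, \emph{Quasi-projectivity of normal varieties},
Int. Math. Res. Not. IMRN (2013), no.~17, 3878--3885.

\bibitem[Jia and Meng(2022)]{JiaMeng}
J.~Jia and S.~Meng, \emph{Equivariant K\"ahler model for Fujiki's
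class}, arXiv:2201.06748, 2022.

\bibitem[Raynaud and Gruson(1971)]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e. Techniques de ``platification'' d'un module},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Rydh(2025)]{Rydh}
D.~Rydh, \emph{Functorial flatification of proper morphisms},
preprint, arXiv:2501.08394, 2025.

\bibitem[Stacks Project(2026)]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[W{\l}odarczyk(1999)]{Wlodarczyk1999}
J.~W{\l}odarczyk, \emph{Maximal quasiprojective subsets and the
Kleiman--Chevalley quasiprojectivity criterion},
J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 41--47.

\bibitem[W{\l}odarczyk(2005)]{Wlodarczyk}
J.~W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic
zero}, J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\end{thebibliography}
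\end{document}
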